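\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Dynamic asymptotic dimension and nuclear dimension: a short proof via compact subgroupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Guentner, Willett and Yu that bounds the nuclear dimension of the $C^*$-algebra of a free \'etale groupoid in terms of dynamic asymptotic dimension and covering dimension. We work with compact subgroupoids in place of open ones. Their orbit spaces are Hausdorff, so the approximating maps can be written down directly, with no use of primitive ideal spaces or of the theory of subhomogeneous $C^*$-algebras. No countability hypothesis is needed, and the same maps also bound diagonal dimension.
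\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main theorem of Guentner, Willett and Yu on dynamic asymptotic dimension \cite[Theorem 8.6]{GWY}. The letter $G$ will always denote a locally compact, Hausdorff, \'etale groupoid, with range and source maps $r,s$ and unit space $X=G^{(0)}$. It is \emph{free} (or principal) if $r(g)=s(g)$ only for $g\in X$. For $K\subseteq G$ and $U\subseteq X$ we put
\[
K|_U:=\{g\in K \mid r(g),s(g)\in U\}.
\]
The following notion comes from \cite[Definition 5.1]{GWY}.

\begin{definition}\label{dad}
The groupoid $G$ has \emph{dynamic asymptotic dimension at most $d$} if, whenever $K\subseteq G$ is open and relatively compact, $r(K)\cup s(K)$ can be covered by open sets $U_0,\dots,U_d\subseteq X$ such that each $K|_{U_i}$ lies in a relatively compact subgroupoid of $G$.
\end{definition}

The result to be proved is this.

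\begin{theorem}\label{main}
Suppose that $G$ is free, that its dynamic asymptotic dimension is at most $d$, and that every compact subset of $X$ has covering dimension at most $N$. Then $C^*_r(G)$ has nuclear dimension at most $(N+1)(d+1)-1$.
\end{theorem}

This contains \cite[Theorem 8.6]{GWY}. There it is assumed that $X$ itself has covering dimension at most $N$, and that the subgroupoids in Definition \ref{dad} can be chosen open and either compact or second countable (`strong' dynamic asymptotic dimension). We do not need the second assumption.

\subsection*{The method}

The proof in \cite{GWY} cuts $C^*_r(G)$ down to the algebras of $d+1$ \emph{open} relatively compact subgroupoids $H$. The orbit space of such an $H$ need not be Hausdorff, and this makes $C^*_r(H)$ awkward to analyse. In the second countable case one determines its ideals and its primitive ideal space, stratifies that space by the dimensions of representations, estimates the dimension of each stratum, and applies Winter's theorem on subhomogeneous $C^*$-algebras \cite[Theorem 1.6]{Win}. Compact $H$ are treated separately, by Morita equivalence.

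Two observations make all of this unnecessary.
\begin{enumerate}[(i)]
\item A relatively compact subgroupoid that is generated by a compact set is compact (Lemma \ref{compact}). So we can cut down to \emph{compact} subgroupoids $L$, provided we do not ask them to be open or \'etale.
\item The orbit space $Y$ of such an $L$ is compact and Hausdorff. By freeness it is a finite union of closed copies of compact subsets of $X$, so it has dimension at most $N$ (Lemma \ref{orbit}).
\end{enumerate}
Now $C(Y)$ acts centrally on the functions supported in $L$. We reproduce such functions exactly over each single point of $Y$ using matrices, and glue with a partition of unity on $Y$. Beyond standard facts about groupoids, $C^*$-algebras and compact spaces, the only input is the finite closed sum theorem for covering dimension.

\subsection*{Earlier work}

The overall plan of cutting down by an almost invariant partition of unity is that of \cite{GWY}. So are the averaging and conjugation arguments in Section \ref{pousec}, which shorten those of \cite[Section 7]{GWY}. The counting argument in Lemma \ref{compact} appears for group actions in \cite[Section 2]{GWY}. Gluing approximations over the base of a $C(Y)$-algebra is a known technique: see Carri\'on \cite[Lemma 3.1]{Car} and Hirshberg and Wu \cite[Lemma 3.3]{HW}. What we add is the choice of base space, through (i) and (ii). All the arguments just mentioned are given in full below.

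For second countable groupoids, the theorem has been extended to twists by Courtney, Duwenig, Georgescu, an Huef and Viola \cite{CDGHV}, and to groupoids with isotropy by B\"onicke and Li \cite{BL} and by an Huef and Williams \cite{aHW}. These proofs again pass through subhomogeneous algebras and their primitive ideal spaces. We do not treat twists or isotropy. For free group actions there is a different route through tower dimension, due to Kerr \cite[Sections 5 and 6]{Ker} and refined by Li, Liao and Winter \cite[Section 5]{LLW}. The maps in Lemma \ref{local} are of the kind used there, and similar block diagonal models are used by Kopsacheilis \cite[Theorem C]{Kop}.

\subsection*{Outline of the paper}

Section \ref{convsec} fixes notation. Section \ref{pousec} builds partitions of unity adapted to compact subgroupoids. Section \ref{ndsec} approximates the functions supported in one compact subgroupoid, deduces Theorem \ref{main}, and records a consequence for diagonal dimension.

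\section{Conventions}\label{convsec}

This section collects standard material. For background on groupoids, see \cite{Sims}.

The unit space $X$ is open and closed in $G$. For $K,K'\subseteq G$, the set $KK'$ of products is open if $K$ and $K'$ are open, and compact if they are compact. The same therefore holds for $K[D]:=r(KD)$, where $D\subseteq X$. We call $K$ \emph{symmetric} if $K=K^{-1}$ and $r(K)\subseteq K$; the powers $K^m$ then increase with $m$. A \emph{bisection} is a subset of $G$ on which $r$ and $s$ are injective, and the open bisections form a basis for the topology.

The norm of $f\in C_c(G)$ in $C^*_r(G)$ is $\|f\|=\sup_{x\in X}\|\pi_x(f)\|$, where $\pi_x(f)$ is the operator on $\ell^2(s^{-1}(x))$ with matrix entries $f(gh^{-1})$. For compact $K\subseteq G$, let $C_K(G)$ be the space of continuous functions on $G$ that vanish off $K$, and choose $M_K\geq1$ such that $M_K$ open bisections cover $K$. Each fibre of $r$ or $s$ meets $K$ in at most $M_K$ points. So for $f\in C_K(G)$, each row and column of $\pi_x(f)$ has at most $M_K$ non-zero entries, and the Schur test gives the second inequality in
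\begin{equation}\label{norm}
\|f\|_\infty\leq\|f\|\leq M_K\|f\|_\infty \qquad (f\in C_K(G)).
\end{equation}
The first holds because every value of $f$ is a matrix entry.

We abbreviate `completely positive and contractive' to c.p.c. Such a map is \emph{order zero} if it takes orthogonal positive elements to orthogonal elements.

\begin{definition}\label{nd}
Let $\mathcal F$ be a finite subset of a $C^*$-algebra $A$, and let $\epsilon>0$. An \emph{$(\mathcal F,\epsilon)$-approximation with $n$ colours} consists of finite dimensional $C^*$-algebras $F_1,\dots,F_n$, c.p.c.\ maps $\Phi_j:A\to F_j$, and c.p.c.\ order zero maps $\Psi_j:F_j\to A$, such that
\[
\Big\|\sum_{j=1}^n\Psi_j\Phi_j(a)-a\Big\|<\epsilon\qquad(a\in\mathcal F).
\]
The \emph{nuclear dimension} of $A$ \cite{WZ} is at most $n-1$ if these exist for all $\mathcal F$ and $\epsilon$.
\end{definition}

Since $\|\sum_j\Psi_j\Phi_j\|\leq n$, it is enough to take $\mathcal F$ inside a dense subspace.

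For a space $Y$, we write $\dim Y\leq N$ if every open cover has an open refinement in which no point lies in more than $N+1$ sets. The form of the definition used in \cite{GWY}, with refinements that split into $N+1$ disjoint families, implies this one. The condition passes to closed subspaces. The \emph{finite closed sum theorem} says that it holds for any space that is a finite union of closed subspaces satisfying it. See \cite[Section 50]{Mun} for both facts. We use covering dimension through the following familiar lemma, whose proof is barycentric subdivision (compare \cite[Section 1]{KW}).

\begin{lemma}\label{colour}
Let $\mathcal O$ be an open cover of a compact Hausdorff space $Y$ with $\dim Y\leq N$. There is a finite partition of unity $(h_\sigma)$ on $Y$, with each $h_\sigma$ vanishing off some member of $\mathcal O$, whose indices can be given $N+1$ colours so that $h_\sigma h_\tau=0$ for distinct $\sigma,\tau$ of the same colour.
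\end{lemma}

\begin{proof}
Take a finite partition of unity $(t_\alpha)$ subordinate to a refinement of $\mathcal O$, with at most $N+1$ terms non-zero at each point. For a non-empty set $\sigma$ of at most $N+1$ indices, give $\sigma$ the colour $|\sigma|$ and put
\[
h_\sigma:=|\sigma|\max\Big\{0,\ \min_{\alpha\in\sigma}t_\alpha-\max_{\alpha\notin\sigma}t_\alpha\Big\},
\]
an empty maximum being zero. This vanishes wherever some $t_\alpha$ with $\alpha\in\sigma$ does. At a given point, list the values of the $t_\alpha$ as $a_1\geq a_2\geq\cdots$, padded with zeros. At most one $h_\sigma$ of colour $k$ is non-zero there, and those of colour $k$ sum to $k(a_k-a_{k+1})$. As $a_{N+2}=0$, the total is $\sum_k a_k=1$.
\end{proof}

\section{Partitions of unity}\label{pousec}

This section contains our only use of dynamic asymptotic dimension. Freeness plays no role in it. We aim for the following statement.

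\begin{proposition}\label{pou}
Suppose $G$ has dynamic asymptotic dimension at most $d$. Given a compact set $K\subseteq G$ and $\delta>0$, there are compactly supported continuous functions $\phi_0,\dots,\phi_d:X\to[0,1]$ such that:
\begin{enumerate}[(i)]
\item each $K|_{\supp\phi_i}$ lies in a compact subgroupoid $L_i$ of $G$;
\item $\big|1-\sum_i\phi_i(r(g))\phi_i(s(g))\big|\leq\delta$ for all $g\in K$.
\end{enumerate}
\end{proposition}

Compactness of the $L_i$ will come from the next lemma.

\begin{lemma}\label{compact}
If a compact set $S\subseteq G$ lies in a relatively compact subgroupoid, then the subgroupoid $L$ that it generates is compact.
\end{lemma}

\begin{proof}
Adjoining inverses and units, we may take $S$ symmetric, so that $L=\bigcup_m S^m$. Put $M=M_{\overline L}$. For $x\in s(S)$, the sets $S^mx=S^m\cap s^{-1}(x)$, $m\geq1$, are non-empty, increase with $m$, and have at most $M$ elements. Hence $S^mx=S^{m+1}x$ for some $m\leq M$. Since $S^{m+1}x=S(S^mx)$, the sequence is constant from then on. Thus $L=S^M$, which is compact.
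\end{proof}

\begin{proof}[Proof of Proposition \ref{pou}]
Enlarge $K$ to be symmetric, and choose an open, relatively compact, symmetric set $W\supseteq K$. Fix $n\geq 1$ with $(d+1)/n^2\leq\delta$. Definition \ref{dad}, applied to $W^{2n+1}$, gives open sets $U_0,\dots,U_d$ covering $r(K)$ and relatively compact subgroupoids $H_i\supseteq W^{2n+1}|_{U_i}$. Write $r(K)$ as a union of compact sets $E_i\subseteq U_i$.

Fix $i$ and set $D_0=E_i$. For $k=1,\dots,n$ in turn, use Urysohn's lemma to choose a continuous $u_k:X\to[0,1]$ that equals $1$ on $K[D_{k-1}]$ and has compact support $D_k\subseteq W^k[U_i]$. This is possible because $K[D_{k-1}]$ is a compact subset of the open set $W^k[U_i]$. As $E_i\subseteq K$, induction shows that every $u_k$ equals $1$ on $E_i$. Moreover $u_k(s(g))\leq u_{k+1}(r(g))$ for $g\in K$ and $k<n$: if the left side is non-zero, then the right side is $1$. So the average
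\[
\psi_i:=\tfrac1n(u_1+\dots+u_n)
\]
equals $1$ on $E_i$ and satisfies $\psi_i(s(g))\leq\psi_i(r(g))+1/n$ for $g\in K$. As $K=K^{-1}$,
\begin{equation}\label{lip}
|\psi_i(r(g))-\psi_i(s(g))|\leq 1/n\qquad(g\in K).
\end{equation}

The support $C$ of $\psi_i$ is a compact subset of $W^n[U_i]$. For each $x\in C$ pick $w_x\in W^n$ with range $x$ and source in $U_i$. Then
\[
\{g\in G|_C \mid w_{r(g)}^{-1}\,g\,w_{s(g)}\in H_i\}
\]
is a subgroupoid of $G$. It contains $K|_C$ by the choice of $H_i$, and it lies in the relatively compact set $W^nH_iW^n$. By Lemma \ref{compact}, $K|_C$ generates a compact subgroupoid $L_i$.

Finally, regard $\psi=(\psi_0,\dots,\psi_d)$ as a map to Euclidean space $\R^{d+1}$, and let $\phi=(\phi_0,\dots,\phi_d):=\psi/\max\{1,|\psi|\}$. The supports are unchanged, so (i) holds. As $|\psi|\geq1$ on $r(K)$, the vectors $\phi(r(g))$ and $\phi(s(g))$ have length one for $g\in K$. The nearest point projection onto the unit ball does not increase distances, so \eqref{lip} gives
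\[
0\leq 1-\langle\phi(r(g)),\phi(s(g))\rangle=\tfrac12|\phi(r(g))-\phi(s(g))|^2\leq\frac{d+1}{2n^2}\leq\delta,
\]
which is (ii).
\end{proof}

\section{Nuclear dimension}\label{ndsec}

From now on $G$ is free, so there is at most one arrow between any two units, and every compact subset of $X$ has covering dimension at most $N$. We first deal with a single compact subgroupoid, and then combine $d+1$ of them.

\subsection*{Compact subgroupoids}

Fix a compact subgroupoid $L$ of $G$, not necessarily open. Write $L^{(0)}=L\cap X$ for its unit space, and $q:L^{(0)}\to Y$ for the quotient map onto its space of orbits.

\begin{proposition}\label{approx}
For every finite set $\mathcal F\subseteq C_L(G)$ and every $\epsilon>0$, the algebra $C^*_r(G)$ has an $(\mathcal F,\epsilon)$-approximation with $N+1$ colours.
\end{proposition}

The proof needs two lemmas. The first describes $Y$.

\begin{lemma}\label{orbit}
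The space $Y$ is compact and Hausdorff, $\dim Y\leq N$, and the fibres of $q$ are finite.
\end{lemma}

\begin{proof}
The orbit relation $(r,s)(L)$ is compact, hence closed in $L^{(0)}\times L^{(0)}$. The quotient of a compact Hausdorff space by a closed equivalence relation is compact and Hausdorff.

As $X$ is open, $(r,s)(L\setminus X)$ is also compact, and by freeness it misses the diagonal. So each point of $L^{(0)}$ has a compact neighbourhood $D$ in $L^{(0)}$ such that $D\times D$ misses this set, which means that $q$ is injective on $D$. Thus $q$ maps $D$ homeomorphically onto a closed subset of $Y$. Finitely many such $D$ cover $L^{(0)}$. Hence the fibres of $q$ are finite, and $\dim Y\leq N$ by the finite closed sum theorem.
\end{proof}

The second gives an exact matrix model over a finite set of units.

\begin{lemma}\label{local}
Let $T\subseteq X$ be finite. There are a finite dimensional $C^*$-algebra $F$, a c.p.c.\ map $\Phi:C^*_r(G)\to F$, and a c.p.c.\ order zero map $\theta:F\to C^*_r(G)$ with values in $C_L(G)$, such that $\theta\Phi(f)$ agrees with $f$ on $G|_T$ for every $f\in C_L(G)$.
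\end{lemma}

\begin{proof}
Let $H$ be the interior of $L$ in $G$. It is a subgroupoid, because $H^{-1}$ and $HH$ are open subsets of $L$. Every $f\in C_L(G)$ vanishes off $H$, because $\{f\neq0\}$ is open. Split $T\cap H$ into classes $S$ according to the orbits of $H$, and let $F=\bigoplus_S M_S(\C)$ be the corresponding algebra of block diagonal matrices indexed by $T\cap H$. (If $T\cap H$ is empty, take $F=0$.) Choose pairwise disjoint open neighbourhoods $V_x$ of the points $x\in T$.

In each class $S$ fix a point $o_S$. For $x\in S$, let $g_x\in H$ be the arrow from $o_S$ to $x$, and choose an open bisection $B_x$ with $g_x\in B_x\subseteq H\cap r^{-1}(V_x)$. Choose a continuous $w_S:X\to[0,1]$ with $w_S(o_S)=1$ and with compact support inside $\bigcap_{x\in S}s(B_x)$. Let $v_x\in C_c(G)$ equal $w_S\circ s$ on $B_x$ and zero elsewhere. Then $v_x^*v_x=w_S^2$ for $x\in S$, and $v_x^*v_z=0$ for distinct $x,z\in T\cap H$, as $V_x\cap V_z=\varnothing$.

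Thus the row matrix $v=(v_x)_{x\in T\cap H}$ is a contraction, and $v^*v$ commutes with $F$. Define
\[
\theta(a):=vav^*=\sum_S\sum_{x,z\in S}a_{xz}\,v_xv_z^*\qquad(a\in F).
\]
This map is c.p.c.\ and takes values in $C_L(G)$. It is order zero because $\theta(a)\theta(b)=v(v^*v)abv^*$. Define the $S$-block of $\Phi$ by compressing the representation $\pi_{o_S}$ to $\ell^2(\{g_x\mid x\in S\})$. Then $\Phi$ is c.p.c., and
\[
\Phi(f)_{xz}=f(g_xg_z^{-1})\qquad(f\in C_c(G),\ x,z\in S).
\]

For $x,z\in S$, the function $v_xv_z^*$ vanishes on every arrow that does not go from $V_z$ to $V_x$. By freeness, the only arrow of $G|_T$ that does so is $g_xg_z^{-1}$, and there $v_xv_z^*$ takes the value $1$. The arrows $g_xg_z^{-1}$ make up $H|_T$. So for $f\in C_L(G)$, the functions $\theta\Phi(f)$ and $f$ agree on $H|_T$, and both vanish on the rest of $G|_T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
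As $L$ is a subgroupoid, $A:=C_L(G)$ is a $*$-subalgebra of $C^*_r(G)$, and it is closed by \eqref{norm}. Let $p:=q\circ r=q\circ s:L\to Y$. For $h\in C(Y)$ and $f\in A$, let $h\cdot f$ equal $(h\circ p)f$ on $L$ and zero elsewhere. This function is continuous on $L$, and it vanishes on the closure of $G\setminus L$ because $f$ does. Hence it belongs to $A$. Since $p(g_1g_2)=p(g_1)=p(g_2)$ for composable $g_1,g_2\in L$, and $p(g^{-1})=p(g)$, we have
\[
(h\cdot f_1)f_2=h\cdot(f_1f_2)=f_1(h\cdot f_2),\qquad (h\cdot f)^*=\overline h\cdot f^*.
\]
In other words, we have a $*$-homomorphism from $C(Y)$ to the centre of the multiplier algebra of $A$.

Fix $\delta>0$ with $M_L\delta<\epsilon$. For $y\in Y$, let $F_y$, $\Phi_y$, $\theta_y$ be given by Lemma \ref{local} for the finite set $T=q^{-1}(y)$. The compact set
\[
Z_y:=\{g\in L\mid |\theta_y\Phi_y(f)(g)-f(g)|\geq\delta\text{ for some }f\in\mathcal F\}
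\]
misses $p^{-1}(y)\subseteq G|_T$. As $Y$ is Hausdorff, $O_y:=Y\setminus p(Z_y)$ is an open neighbourhood of $y$. By Lemmas \ref{orbit} and \ref{colour} there is a finite partition of unity $(h_\sigma)$ on $Y$, coloured with $N+1$ colours, such that each $h_\sigma$ vanishes off some $O_{y(\sigma)}$.

For each colour $j$, with $\sigma$ running over the indices of that colour, put
\[
F_j:=\bigoplus_\sigma F_{y(\sigma)},\qquad
\Phi_j:=\bigoplus_\sigma\Phi_{y(\sigma)},\qquad
\Psi_j\big((a_\sigma)_\sigma\big):=\sum_\sigma h_\sigma\cdot\theta_{y(\sigma)}(a_\sigma).
\]
Each $\Phi_j$ is c.p.c. The $h_\sigma$ of colour $j$ act on $A$ as pairwise orthogonal central positive contractions. So $\Psi_j$ is a sum of c.p.c.\ order zero maps with orthogonal ranges, and is itself c.p.c.\ and order zero. For $f\in\mathcal F$, summing now over all $\sigma$,
\[
\sum_j\Psi_j\Phi_j(f)-f=\sum_\sigma h_\sigma\cdot\big(\theta_{y(\sigma)}\Phi_{y(\sigma)}(f)-f\big).
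\]
If $g\in L$ and $h_\sigma(p(g))\neq0$, then $g\notin Z_{y(\sigma)}$. So the right side is an element of $C_L(G)$ with supremum norm at most $\delta$. By \eqref{norm}, its norm is at most $M_L\delta<\epsilon$.
\end{proof}

\subsection*{Proof of the main theorem}

It remains to put Propositions \ref{pou} and \ref{approx} together.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal F\subseteq C_c(G)$ be finite and let $\epsilon>0$. Choose a compact set $K$ with $\mathcal F\subseteq C_K(G)$, and then $\delta>0$ with $M_K\delta\|f\|_\infty<\epsilon/2$ for all $f\in\mathcal F$. Take $\phi_i$ and $L_i$ from Proposition \ref{pou}. For $f\in\mathcal F$ we have
\[
(\phi_if\phi_i)(g)=\phi_i(r(g))\,f(g)\,\phi_i(s(g)).
\]
So part (i) of that proposition shows that $\phi_if\phi_i\in C_{L_i}(G)$, while part (ii) and \eqref{norm} show that
\[
\Big\|\sum_{i=0}^d\phi_if\phi_i-f\Big\|<\epsilon/2.
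\]
For each $i$, Proposition \ref{approx} provides maps $\Phi_{ij},\Psi_{ij}$, $j=1,\dots,N+1$, that approximate the set $\phi_i\mathcal F\phi_i$ to within $\epsilon/(2d+2)$. The c.p.c.\ maps $a\mapsto\Phi_{ij}(\phi_ia\phi_i)$ and the c.p.c.\ order zero maps $\Psi_{ij}$ then form an $(\mathcal F,\epsilon)$-approximation with $(d+1)(N+1)$ colours.
\end{proof}

\subsection*{Consequences}

The applications in \cite[Section 8]{GWY} to minimal homeomorphisms, uniform Roe algebras and Cantor actions follow from Theorem \ref{main} together with the computations of dynamic asymptotic dimension made in that paper. Because our maps are explicit, they also give a little more.

The \emph{diagonal dimension} of $C_0(X)\subseteq C^*_r(G)$, introduced by Li, Liao and Winter \cite[Definition 2.1]{LLW}, is defined as in Definition \ref{nd} with two further requirements. Writing each $F_j$ as a direct sum of matrix algebras, $\Phi_j$ must map $C_0(X)$ to diagonal matrices, and $\Psi_j$ must map each matrix unit to a normalizer of $C_0(X)$. They prove that, for any locally compact Hausdorff \'etale groupoid, it is at least the dynamic asymptotic dimension \cite[Theorem 6.7]{LLW}. For group actions they also prove an upper bound in terms of tower dimension \cite[Theorem 5.4]{LLW}.

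\begin{corollary}
Under the hypotheses of Theorem \ref{main}, the diagonal dimension of $C_0(X)\subseteq C^*_r(G)$ is at most $(N+1)(d+1)-1$. In particular, if $G$ is free and $X$ is totally disconnected, then this diagonal dimension equals the dynamic asymptotic dimension of $G$.
\end{corollary}

\begin{proof}
The maps into the finite dimensional algebras above are direct sums of compressions of maps $a\mapsto\pi_x(\phi_ia\phi_i)$ to spans of basis vectors, so they take $C_0(X)$ to diagonal matrices. The maps back take each matrix unit to a function $h_\sigma\cdot(v_xv_z^*)$. This is supported in the bisection $B_xB_z^{-1}$, and hence normalizes $C_0(X)$. For the second statement, take $N=0$ and use the lower bound just quoted.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} C.~B\"onicke and K.~Li, \emph{Nuclear dimension of subhomogeneous twisted groupoid $C^*$-algebras and dynamic asymptotic dimension}, arXiv:2309.17178.

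\bibitem{Car} J.~R.~Carri\'on, \emph{Classification of a class of crossed product $C^*$-algebras associated with residually finite groups}, J. Funct. Anal. 260 (2011), 2815--2825.

\bibitem{CDGHV} K.~Courtney, A.~Duwenig, M.~C.~Georgescu, A.~an Huef and M.~G.~Viola, \emph{Alexandrov groupoids and the nuclear dimension of twisted groupoid $C^*$-algebras}, arXiv:2211.00547.

\bibitem{GWY} E.~Guentner, R.~Willett and G.~Yu, \emph{Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $C^*$-algebras}, Math. Ann. 367 (2017), 785--829; arXiv:1510.07769.

\bibitem{HW} I.~Hirshberg and J.~Wu, \emph{The nuclear dimension of $C^*$-algebras associated to homeomorphisms}, Adv. Math. 304 (2017), 56--89.

\bibitem{aHW} A.~an Huef and D.~P.~Williams, \emph{Nuclear dimension of groupoid $C^*$-algebras with large abelian isotropy, with applications to $C^*$-algebras of directed graphs and twists}, arXiv:2412.10241.

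\bibitem{Ker} D.~Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020), 3697--3745.

\bibitem{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. 15 (2004), 63--85.

\bibitem{Kop} G.~Kopsacheilis, \emph{Diagonal dimension and intermediate sub-$C^*$-algebras}, arXiv:2607.24699.

\bibitem{LLW} K.~Li, H.-C.~Liao and W.~Winter, \emph{The diagonal dimension of sub-$C^*$-algebras}, arXiv:2303.16762.

\bibitem{Mun} J.~R.~Munkres, \emph{Topology}, second edition, Prentice Hall, 2000.

\bibitem{Sims} A.~Sims, \emph{Hausdorff \'etale groupoids and their $C^*$-algebras}, arXiv:1710.10897.

\bibitem{Win} W.~Winter, \emph{Decomposition rank of subhomogeneous $C^*$-algebras}, Proc. London Math. Soc. 89 (2004), 427--456.

\bibitem{WZ} W.~Winter and J.~Zacharias, \emph{The nuclear dimension of $C^*$-algebras}, Adv. Math. 224 (2010), 461--498.

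\end{thebibliography}

\end{document}
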